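\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\PE}{PE}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\e}{\epsilon}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\hL}{\widehat\Lambda}
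\newcommand{\vl}{{\vec\lambda}}

\title{Instantons on Young diagrams and rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We evaluate the unrefined instanton partition functions of 5d $\Sp(N)$ and $\SO(n)$ gauge theories with an adjoint or (anti-)symmetric hypermultiplet, for all ranks, instanton numbers and polynomial insertions. Two of these theories had been written as sums over 4d Young diagrams with unknown multiplicity constants. We show that the answer is a sum over 2d Young diagrams and finite sets of distinct rectangles, with explicit product weights, and that the sum over rectangles is a Fredholm determinant. The same method proves the conjectured multiplicity constants of $\SU(N)$ gauge theory with an antisymmetric hypermultiplet.
\end{abstract}

\section{Introduction}

Few quantities in an interacting quantum field theory can be computed at every instanton number. Theories with eight supercharges provide one, the partition function on the $\Omega$-background \cite{Nekrasov}, which refines the solution of Seiberg and Witten \cite{SW}. For unitary gauge groups its ADHM contour integral reduces to a sum over Young diagrams, and most applications start from that sum.

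For orthogonal and symplectic groups the contour integrals are also known \cite{NS,Shadchin,HKKP,HKK}, but their poles are degenerate and have been hard to enumerate \cite{FMP,HKS,Nakamura}. Nawata and Zhu \cite{NZ} found that the pure theories are again sums over Young diagrams in the unrefined limit, provided that for $\Sp(N)$ one adds four frozen Coulomb parameters and certain multiplicity constants. Chen, Jiang, Nawata and Shao \cite{CJNS} extended this to theories with matter. For $\SU(N)$ with an antisymmetric hypermultiplet they conjectured the constants. For the $\SO(n)$ $\cN=1^*$ theory and for $\Sp(N)$ with an antisymmetric hypermultiplet they were led to 4d Young diagrams, and they computed the constants up to four boxes. They posed two problems: to find these constants in general, and to find a closed form for the summand, which they had as a ratio of vanishing factors.

The constants of 2d diagrams were later interpreted as BPS jumping \cite{KLNY}, and for pure $\Sp(N)$ they can be absorbed into a limiting procedure \cite{Jiang}. As far as we know, the two problems for 4d diagrams have remained open. Recent applications still evaluate the $\cN=1^*$ residues order by order \cite{Okazaki}.

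In this paper we solve both problems. First, we show that the frozen poles contribute only when they form a set $R$ of distinct rectangles centred on the orientifold. The total weight of such a pole is $2^{-|R|}$ times a one-loop determinant, which we give as an explicit product. Thus neither 4d Young diagrams nor unknown constants are needed. The formula allows fundamental matter and Wilson loops, and it also covers the $\Sp(N)$ $\cN=1^*$ theory and $\SO(n)$ with a symmetric hypermultiplet. Second, we prove the conjecture of \cite{CJNS} for $\SU(N)$.

The method is to move the equivariant parameters across the unit circle and to organize the residues by nilpotent orbits. Residue expansions of this kind go back to Heckman and Opdam \cite{HO}, and Eager \cite{Eager} evaluated Yang--Mills matrix integrals by distinguished nilpotent orbits. The idea of replacing residue calculus by local cohomology on the nilpotent cone is taken from Kazhdan and Okounkov \cite{KO}. Our sets of rectangles are analogues of the distinguished nilpotent pairs of \cite{Ginzburg,EP}.

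In \S\ref{sec:main} we define the integrals for $\Sp(N)$ and $\SO(n)$, state the formula and compare it with known low orders. The proof is in \S\ref{sec:proof}, and \S\ref{sec:SU} treats $\SU(N)$. The appendices contain our notation, the product form of the weights, and the consequences for 4d Young diagrams.

\section{$\Sp(N)$ and $\SO(n)$ gauge groups with rank-two hypermultiplet}\label{sec:main}

\subsection{Integral expression}\label{sec:def}

Let $V$ be a complex vector space of dimension $v$ with a nondegenerate form, symmetric ($\zeta=+$) or skew ($\zeta=-$). Its isometry group $G=G(V)$ is $\OO(k)$ with $v=k$, or $\Sp(k)$ with $v=2k$. Let $E_+$ and $E_-=\fg$ be the self-adjoint and skew-adjoint endomorphisms of $V$. We identify modules with their characters, as in Appendix \ref{app:notation}. The vector representation of the 5d gauge group is
\[
W=\sum_{s=1}^N(A_s+A_s^{-1})+\chi ,\qquad A_s=e^{-a_s},\qquad n=2N+\chi ,
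\]
where $\chi\in\{0,1\}$, and $\chi=0$ for $\Sp(N)$. The ADHM data are $B_1,B_2\in E_+$ and $I\in W\otimes V$. The hypermultiplet adds $B_3,B_4\in E_\sigma$, with $\sigma=\pm$. The four cases are as follows; the last column is explained in \S\ref{sec:formula}.
\begin{center}
\begin{tabular}{lccc}
\toprule
5d theory & $\zeta$ & $\sigma$ & heights $b$ of rectangles\\
\midrule
$\Sp(N)$ with antisymmetric & $+$ & $+$ & all\\
$\Sp(N)$ $\cN=1^*$ & $+$ & $-$ & odd\\
$\SO(n)$ $\cN=1^*$ & $-$ & $-$ & even\\
$\SO(n)$ with symmetric & $-$ & $+$ & none\\
\bottomrule
\end{tabular}
\end{center}

For a module $\rho$ put $\Lambda(\rho)=\det_\rho(1-g)$. For a monomial $t$ in the fugacities $t_i$ of the $B_i$, put $\hL(t\rho)=t^{-\dim\rho/2}\Lambda(t\rho)$. Both symbols are multiplicative in direct sums. With $y=(t_1t_2)^{1/2}$, the $k$-instanton partition function is
\begin{equation}\label{Z}
Z_k[f]=\int_G dg\,f(g)\,
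\frac{\hL\big(t_3t_4E_-+(t_1+t_2)t_3E_{-\sigma}+yt_3WV\big)}
{\hL\big((t_1+t_2)E_++(t_3+t_4)E_\sigma+yWV\big)} .
\end{equation}
Here $\int_G$ is the normalized Haar integral over the compact form, and $f$ is any virtual character of $G$. The choice $f=\det(-g)$ gives $\theta=\pi$, and $f=\hL(e^{-m'}V)$ adds a fundamental hypermultiplet. The \emph{physical locus} is
\[
t_1=e^{-\e_1},\quad t_2=e^{-\e_2},\quad t_3=M/y,\quad t_4=1/(My),\qquad M=e^{-m},
\]
so that $t_1t_2t_3t_4=1$. For self-dual $\rho$ we have
\begin{equation}\label{flip}
\hL(t^{-1}\rho)=\det\nolimits_\rho(-g)\,\hL(t\rho).
\end{equation}
Applying this to $t_3t_4E_-$ and $t_1t_3E_{-\sigma}$ turns \eqref{Z} into the integrands of \cite{CJNS}. The two signs cancel for both theories considered there. The unrefined limit is $y=1$, where $t_1=t_2^{-1}=q=e^{-\hbar}$ and $t_3=t_4^{-1}=M$.

On the physical locus the poles can pinch the contour, so a prescription is needed. As in \cite{HKKP}, we detach the parameters and continue analytically. Precisely, we take the four $t_i$ to be independent, with $|t_i|<1$ and $|yA_s^{\pm1}|<1$. Up to a monomial, \eqref{Z} is then the equivariant Euler characteristic of the equations $[B_3,B_i]=0$ and $B_3I=0$. It is a rational function, and we restrict this function to the physical locus.

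This is our definition of the partition function. When the integrand decays at infinity, as it does for $\Sp(N)$ with an antisymmetric hypermultiplet, it is the Jeffrey--Kirwan (JK) residue at the detached parameters. For $\cN=1^*$ the contour also encloses poles at infinity. We do not compare it in general with prescriptions that omit those poles or that detach the parameters differently. Comparisons with the JK computations of \cite{CJNS} are given in \S\ref{sec:checks} and Appendix \ref{app:mult}.

\subsection{Sum over Young diagrams and rectangles}\label{sec:formula}

A \emph{rectangle} is a triple $r=(\ell,b,\eta)$ with $\ell,b\ge1$ and $\eta=\pm1$. It stands for the $\ell b$ eigenvalues
\[
V_r=\langle\eta\rangle\,[\ell]_q\,[b]_M,\qquad [\ell]_t=t^{\frac{\ell-1}2}+t^{\frac{\ell-3}2}+\dots+t^{-\frac{\ell-1}2},
\]
where $\langle\eta\rangle$ multiplies every eigenvalue by $\eta$. Let $\cR$ be the set of rectangles with $\zeta\sigma^{b-1}=+1$. To an $N$-tuple $\vl$ of Young diagrams and a finite subset $R\subset\cR$ we attach
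\begin{equation}\label{V}
V_{\vl,R}=Y+Y^*+\sum_{r\in R}V_r,\qquad Y=\sum_{s=1}^N\sum_{x\in\lambda^{(s)}}e^{-\phi_x},\qquad \phi_x=a_s+(x_1-x_2)\hbar .
\end{equation}

The weight of $(\vl,R)$ is built from four ingredients. With $H(u)=\sh(u\pm m)/\sh^2u$, the Young diagrams contribute
\begin{equation}\label{Zlambda}
Z_\vl=\prod_{s=1}^N\prod_{x\in\lambda^{(s)}}\Big[D(\phi_x)H(\phi_x)^\chi\prod_{t=1}^NH(N_{s,t}(x))H(\phi_x+a_t)\Big]
\prod_{x<x'}\frac{H(\phi_x+\phi_{x'}\pm\hbar)}{H(\phi_x+\phi_{x'})^2}.
\end{equation}
Here $N_{s,t}$ is the Nekrasov factor \eqref{Nst}, the last product runs over unordered pairs of boxes of $\vl$, and
\[
D(\phi)=\begin{Bmatrix}\sh^{-2}(2\phi\pm\hbar)&\zeta=+\\ \sh^4(2\phi)&\zeta=-\end{Bmatrix}
\cdot\begin{Bmatrix}\sh^{-2}(2\phi\pm m)&\sigma\zeta=+\\ \sh(2\phi\pm\hbar\pm m)&\sigma\zeta=-\end{Bmatrix}.
\]
A single rectangle contributes
\begin{equation}\label{sr}
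s_{\ell,b}=\frac{(-\sigma)^{\ell b}}2\prod_{j=0}^{b-1}\frac{\Gamma_{\sigma^j}(j)}{\Gamma_{-\sigma^{j+1}}(j+1)},\qquad
\Gamma_+(j)=\prod_{i=1}^{\ell}\frac1{\sh(jm\pm i\hbar)},\quad
\Gamma_-(j)=\prod_{i=0}^{\ell-1}\sh(jm\pm i\hbar).
\end{equation}
It couples to the Young diagrams and the Coulomb parameters through
\begin{equation}\label{Fr}
F_r(\vl)=\prod_{i=1}^{\ell}\frac{\cY(u_i+\frac{b+1}2m)}{\cY(u_i-\frac{b-1}2m)},\qquad
\cY(u)=\sh^\chi(u)\prod_{s=1}^N\sh(u\pm a_s)\prod_{x\in\vl}\frac{\sh(u\pm\phi_x\pm\hbar)}{\sh^2(u\pm\phi_x)},
\end{equation}
where $u_i=(\frac{\ell+1}2-i)\hbar$ if $\eta=1$, and $u_i=(\frac{\ell+1}2-i)\hbar+\pi\mathrm i$ if $\eta=-1$. Finally, rectangles interact through their corners $X_r^\pm=C(\eta q^{\ell/2}M^{\pm b/2})$, where $C(z)=z+z^{-1}$. We set
\begin{equation}\label{w}
w(\vl,R)=Z_\vl\,\prod_{r\in R}s_{\ell,b}F_r(\vl)\ \det_{r,r'\in R}\left[\frac{X_r^+-X_r^-}{X_r^+-X_{r'}^-}\right].
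\end{equation}
The determinant is of Cauchy type, so it is itself a product, given in \eqref{P}. No factor in \eqref{w} vanishes identically.

\begin{theorem}\label{thm:main}
For each of the four theories and all $N$, $k$ and $f$, the function $Z_k[f]$ has no pole along the physical locus, and its restriction has no pole along $y=1$. In the unrefined limit,
\begin{equation}\label{main}
Z_k[f]=\sum_{\substack{\vl,\ R\subset\cR\\ 2|\vl|+\sum_{r\in R}\ell b=v}}w(\vl,R)\,f(V_{\vl,R}).
\end{equation}
\end{theorem}

Suppose that $f$ is multiplicative in direct sums, as it is for the $\theta$-angle and for fundamental matter. Then the sum over $R$ is an expansion in principal minors. Writing $\tilde\fq^{\,v}=\fq^k$, we obtain an identity of formal power series with a Fredholm determinant on $\cR$:
\begin{equation}\label{Fredholm}
\begin{gathered}
\sum_k\fq^kZ_k[f]=\sum_\vl\tilde\fq^{\,2|\vl|}f(Y+Y^*)\,Z_\vl\,\det(1+K^\vl),\\
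K^\vl_{rr'}=\tilde\fq^{\,\ell b}f(V_r)\,s_{\ell,b}F_r(\vl)\,\frac{X_r^+-X_r^-}{X_r^+-X_{r'}^-}.
\end{gathered}
\end{equation}

\subsection{Low instanton numbers}\label{sec:checks}

Put $c=C(q)$ and $d=C(M)$.

\medskip\noindent$\bullet$ $\Sp(N)$ with an antisymmetric hypermultiplet. At $k=1$ the rectangle $(1,1,+1)$ gives
\[
\frac1{2\sh^2\hbar\,\sh^2m}\prod_{s=1}^N\frac{\sh(a_s\pm m)}{\sh^2a_s},
\]
as in \cite{CJNS}. For $N=0$ and $k=2$, the four rectangles of area two and the pair $\{(1,1,\pm1)\}$ contribute equally:
\[
2s_{2,1}+2s_{1,2}=w\big(\emptyset,\{(1,1,\pm1)\}\big)=\frac{c+d}{(c-2)^2(d-2)^2(c+2)(d+2)} .
\]
They cancel for $\theta=\pi$. For $\theta=0$ they add up to the $\fq^2$ coefficient of $\PE[-\fq/(\sh^2\hbar\,\sh^2m)]$, the D0-brane factor of \cite{HKKP,CJNS}, whose $\fq$ differs from ours by a sign.

\medskip\noindent$\bullet$ $\SO(2N)$ $\cN=1^*$. When the $a_s$ and their differences tend to infinity, the partition function factorizes into the $N=0$ sum and $N$ copies of the $\U(1)$ function $\PE[H(\hbar)\fq/(1-\fq)]$. The extra factors found in \cite{CJNS} for $\SO(4)$ and $\SO(6)$ then both predict that the $N=0$ sum is
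\[
\PE\Big[\frac{\fq\,\gamma(q,M)}{1-\fq}\Big],\qquad \gamma=\frac{c-d}{(c-2)(d+2)} .
\]
At one instanton, $2s_{1,2}=\gamma$. At two instantons, the rectangles $(2,2,\eta)$, the rectangles $(1,4,\eta)$ and the pair $\{(1,2,\pm1)\}$ give $\gamma$ times
\[
\frac{(d+2-c^2)(d-c)}{(4-c^2)(d^2-2-c)}+\frac{(d^3-3d-c)(d+1)^2}{(d^2-2-c)\,d^2(d+2)}+\frac{(c-d)(c+d^2-2)}{(c^2-4)\,d^2(d+2)} .
\]
The pole at $c=d^2-2$ cancels. Comparing the residues at $c=\pm2$ and the value at $c=\infty$ shows that the total is $\gamma+\frac12\gamma^2+\frac12\gamma(q^2,M^2)$, as predicted.

\section{Contour integrals and nilpotent orbits}\label{sec:proof}

We prove Theorem \ref{thm:main} by moving $t_3$, then the Coulomb parameters, and then $t_1$ out of the unit disc. All three moves use the same formula.

\subsection{Crossing the unit circle}

Let $G$ be a reductive group, possibly disconnected, and let $\rho$ be a $G$-module such that the nullcone in $\rho^*$ consists of finitely many orbits. For each orbit choose a point $e$ and a cocharacter $\tau^h$ with $\tau^he=\tau^2e$. We assume that the weights of $h$ on $\rho^*/\fg e$ are at most $0$, and that the stabilizer $G_e$ has a Levi factor $L$ commuting with $\tau^h$. Let $\fl$ and $\fu$ be the Lie algebras of $L$ and of the unipotent radical of $G_e$.

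\begin{lemma}\label{lem:cross}
Let $F$ be a virtual character of $G$. The rational function that equals $\int_GF/\Lambda(t\rho)$ for $|t|<1$ is given for $|t|>1$ by
\begin{equation}\label{cross}
\sum_e\int_Ldz\ F(g)\,\Lambda(\fg-\fl-t\rho)(g),\qquad g=z\,t^{h/2},
\end{equation}
where equal weights of opposite sign are cancelled before $\Lambda$ is applied.
\end{lemma}

\begin{proof}
We may take $F$ to be a module. The function is the Hilbert series of $\mathcal M=(\Sym\rho\otimes F)^G$, a finitely generated module over $(\Sym\rho)^G$. Let $\mathfrak m$ be the ideal of invariants of positive degree. By the Grothendieck--Serre formula \cite[\S4.4]{BH}, the expansion of the Hilbert series at $t=\infty$ is the alternating sum of the Hilbert series of the local cohomology modules $H^i_{\mathfrak m}(\mathcal M)$. Taking invariants is exact. These modules are therefore the invariant parts of the cohomology of $\mathcal O_{\rho^*}\otimes F$ with support in the nullcone.

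Filter the nullcone by closed unions of orbits. The Euler characteristic becomes a sum over orbits. Let $\cN=(t^{-1}\rho^*)/\fg e$ be the normal space at $e$, graded by the action of $(t^{h/2},t)$, which fixes $e$. The orbit is smooth, so its only local cohomology sheaf is in degree $\dim\cN$. This sheaf is filtered by the homogeneous bundles with fibres $\Sym^j\cN\otimes\det\cN\otimes F$.

The invariant cohomology of a homogeneous bundle with fibre $P$ is $H^\bullet(G_e,P)=H^\bullet(\fu,P)^L$. Its Euler characteristic is $\int_L\Lambda(\fu^*)P$. All weights of $\cN$ have negative degree in $t$, so every degree is finite-dimensional, and the sum over $j$ gives
\[
(-1)^{\dim\cN}\det\cN/\Lambda(\cN)=1/\Lambda(\cN^*).
\]
Finally $\cN=t^{-1}\rho^*-\fg+\fl+\fu$, so $\fu^*-\cN^*=\fg-\fl-t\rho$.
\end{proof}

The lemma remains true if $F$ has denominators $\Lambda(p_i\rho_i)$ with $|p_i|\neq1$ and $|t|$ is close to $1$. Indeed, dualizing a factor lets us assume $|p_i|<1$. For independent $p_i$ both sides are multigraded Hilbert series, hence rational, and their Taylor coefficients in the $p_i$ agree by the lemma. We may then specialize $t$ and the $p_i$ to monomials in our parameters. After cancelling common factors, a term of \eqref{cross} represents the same rational function along any path on which none of its remaining denominators meets the unit circle. Factors that do not depend on the integration variables are kept outside the integral.

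We need three instances.

\medskip\noindent(a) $G=G(V)$ and $\rho=E_\sigma$. The nilpotent orbits are classified by Jordan type \cite{CM,Ohta}. We have $V=\bigoplus_bU_b\otimes S_b$, where $S_b$ is a Jordan block of size $b$ and $h$ is the Cartan element of $\mathfrak{sl}_2$. The form $(e^ix,e^jx)=\sigma^i\delta_{i+j,b-1}$ on $S_b$ has sign $\sigma^{b-1}$. Hence $U_b$ carries a form of sign $\zeta\sigma^{b-1}$, and
\[
L=\prod_bG(U_b),\qquad V=\sum_b[b]_t\,U_b .
\]
The map $\ad e$ sends $E_s$ to $E_{-\sigma s}$. By $\mathfrak{sl}_2$ theory its kernel has $h$-weights $\ge0$ and its cokernel has $h$-weights $\le0$. In weight zero both lie in $\bigoplus_b\End U_b$. Dualizing, we obtain
\begin{equation}\label{tele}
E_s-tE_{-\sigma s}=\sum_bE_s(U_b)+\sum_{j>0}t^{-j/2}K_j-t\sum_bE_{-\sigma s}(U_b)-\sum_{j>0}t^{1+j/2}K'_j ,
\end{equation}
where $K_j$ and $K_j'$ are genuine $L$-modules. The same holds for $G=\GL(V)$, with $\End V$ in place of $E_\pm$ and $L=\prod\GL(U_b)$.

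\medskip\noindent(b) $G=G(V)$ and $\rho=V$. Besides $0$ there is at most one orbit, that of a nonzero isotropic vector. It gives $V=t+t^{-1}+V'$ and $L=G(V')$. For $G=\GL(V)$ and $\rho=V^*$, the nonzero orbit gives $V=t+V'$ and $L=\GL(V')$.

\medskip\noindent(c) $G=\GL(V)$ and $\rho=\Sym^2V$ or $\wedge^2V$. A point $e$ is a form on $V$, with radical $V'$ and nondegenerate quotient $U$. It gives $V=V'+t^{-1/2}U$ and $L=\GL(V')\times G(U)$.

\subsection{Orbits of $B_3$}\label{sec:B3}

Start from $|t_i|<1$ and $1\le|A_s|<|y|^{-1}$. Move $t_3$ across the unit circle, using (a). The term with $V=\sum_b[b]_{t_3}U_b$ has as its integrand a monomial times $f$ times $\Lambda$ of
\[
(E_--t_3E_\sigma-\fl)-(t_1+t_2)(E_+-t_3E_{-\sigma})-t_4(E_\sigma-t_3E_-)-y(1-t_3)WV .
\]
We apply \eqref{tele} to the first three brackets and use $(1-t_3)[b]_{t_3}=t_3^{-(b-1)/2}-t_3^{(b+1)/2}$ in the last term. The denominators that remain have parameters
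\[
t_3^{1+j/2},\qquad t_it_3^{-j/2}\quad(i=1,2,4),\qquad yA_s^{\pm1}t_3^{-j/2},\qquad yt_3^{-j/2},\qquad j\ge0 .
\]
None of them meets the unit circle as $|t_3|$ grows or $|t_4|$ shrinks. We can therefore take $|t_3|$ as large as we like and set $t_4=(t_1t_2t_3)^{-1}$. This proves regularity along the physical locus.

On that locus we replace $t_3t_4E_--t_4E_\sigma$ by its dual. By \eqref{flip} this costs the sign $\det_{E_-}(-g)\det_{E_\sigma}(-g)=(-\sigma)^v$. The integrand becomes
\begin{equation}\label{integrand}
(-\sigma)^v\,\nu\,f\,\Lambda(\cT-\fl),
\end{equation}
where
\begin{equation}\label{T}
\cT=(1+t_1t_2)(E_--t_3E_\sigma)-(t_1+t_2)(E_+-t_3E_{-\sigma})-y(1-t_3)WV
\end{equation}
and $\nu$ is the monomial coming from $\hL$. Since $\dim E_+-\dim E_-=\zeta v$, it equals $M^{(\sigma\zeta-n/2)v}$ at $y=1$. By \eqref{tele}, the part of $\cT$ of degree zero in $t_3$ is
\begin{equation}\label{deg0}
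\sum_b\cS(U_b)-yWU_1,\qquad \cS(U)=(1+t_1t_2)E_-(U)-(t_1+t_2)E_+(U).
\end{equation}

From now on $t_1$, $t_2$ and the $A_s$ move along a compact path, and finitely many substitutions independent of $t_3$ are made. We fix $|t_3|$ so large that all weights of nonzero degree in $t_3$ stay off the unit circle. Only \eqref{deg0} can then produce further crossings.

\subsection{Young diagrams}\label{sec:Young}

Replace $A_s$ by $\xi A_s$ and increase $\xi$ from $1$. Give the box $x\in\lambda^{(s)}$ the weight $yA_st_1^{x_1-1}t_2^{x_2-1}$, and let $Y$ be the sum of the weights of the boxes of $\vl$. We choose the parameters so that different boxes have weights of different modulus.

We claim that at every stage each term of \S\ref{sec:B3} is a sum of integrals of \eqref{integrand} with $U_1=Y+Y^*+U'$. There is one integral for each $\vl$ with $2|\vl|\le\dim U_1$ whose boxes all lie outside the unit circle. In it $G(U')$ replaces $G(U_1)$ as a factor of $L$.

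Indeed, the part of \eqref{deg0} that is linear in $U'$ is
\[
-(\cA+t_1t_2\cA^*+\chi y)\,U',\qquad
\cA=y\sum_sA_s-(1-t_1)(1-t_2)Y=\sum_{p\ \text{addable}}p-t_1t_2\sum_{p'\ \text{removable}}p' .
\]
An addable box $p$ is either $yA_s$, or $t_1$ or $t_2$ times a box of $\vl$. In both cases $|t_1t_2/p|<1$. So the only parameters that cross the circle are the addable $p$, and they do so one at a time. When $p$ crosses, (b) with $\rho=U'$ splits the integral into itself and the integral with the box $p$ added. Every box crosses after the boxes above it and to its left. Each $\vl$ is therefore produced exactly once, by adding its boxes in order of decreasing modulus. This proves the claim.

For large $\xi$ all $\vl$ of the allowed sizes occur. We rename $U'$ as $U_1$. The part of $\cT$ of degree zero in both $t_3$ and $\xi$ is now
\begin{equation}\label{deg00}
-T_\vl+\sum_b\cS(U_b)-\chi yU_1 ,
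\end{equation}
where $T_\vl$ is the character \eqref{Tlambda}. It does not involve the integration variables, and none of its weights becomes trivial at $y=1$. We fix $\xi$ so large that the weights of degree zero in $t_3$ and nonzero degree in $\xi$ stay off the unit circle in the next step.

\subsection{Orbits of $B_1$ and the unrefined limit}\label{sec:B1}

Assume first that $\chi U_1=0$. Move $t_1$ across the unit circle, using (a) with $\sigma=+$ for each $U_b$. Then $U_b=\sum_\ell[\ell]_{t_1}U_{\ell b}$, where $U_{\ell b}$ has sign $\zeta\sigma^{b-1}$, and $L=\prod G(U_{\ell b})$. Apply \eqref{tele} to
\[
\cS=(E_--t_1E_+)-t_2(E_+-t_1E_-).
\]
The denominators in $\sum_b\cS(U_b)-\fl$ have parameters $t_1^{1+j/2}$ and $t_2t_1^{-j/2}$ with $j\ge0$. The numerators have parameters $t_1^{-j/2}$ and $t_2t_1^{1+j/2}$ with $j>0$, apart from the single term $t_1t_2\fl$. We can therefore continue $t_1$ up to $1/t_2$ and beyond. For $\chi=0$ we have shown that the refined partition function is
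\begin{equation}\label{refined}
Z_k[f]=(-\sigma)^v\nu\sum_{\vl,\,(U_{\ell b})}\int_Ldz\ f\,\Lambda(\cT-\fl),\qquad
V=Y+Y^*+\sum_{\ell,b}[\ell]_{t_1}[b]_{t_3}U_{\ell b},
\end{equation}
for $|t_2|<1<|t_1|$, with $\xi$ and then $|t_3|$ large. This region meets $y=1$, and every term is holomorphic at generic points there.

Each integrand contains the factor $\Lambda(t_1t_2\fl)$. On a component of $L$ whose Weyl integration formula has $j$ variables, this factor is divisible by $(1-t_1t_2)^j$. At $y=1$ only the elements $z$ with finite centralizer survive. A nontrivial symplectic group has none. In an orthogonal group they are the elements whose eigenvalues are distinct and lie in $\{1,-1\}$.

Thus a nonzero $U_{\ell b}$ must be orthogonal, which means $\zeta\sigma^{b-1}=1$, and there are three possibilities. The elements $\pm1$ of $\OO(1)$ have measure $\frac12$ each and give the rectangle $(\ell,b,\pm1)$. The component $\det z=-1$ of $\OO(2)$ has measure $\frac12$, and $\Lambda(-\fl)=\frac12$ on it. It gives both rectangles $(\ell,b,\pm1)$, with the factor $\frac14$. The surviving terms are therefore labelled by the sets $R\subset\cR$.

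By the lists above, no weight of the reduced character $\cT$ of a surviving term becomes trivial at $y=1$. We may thus put $y=1$ inside $\Lambda$, and the coefficient of $f(V_{\vl,R})$ is
\begin{equation}\label{wchar}
2^{-|R|}(-\sigma)^vM^{(\sigma\zeta-n/2)v}\,\Lambda\big(\cT|_{y=1}\big).
\end{equation}
Appendix \ref{app:product} shows that this equals $w(\vl,R)$.

It remains to show that the terms with $\chi=1$ and $U_1\ne0$ vanish at $y=1$. Here $U_1$ is symplectic, and the integrand has the additional factor $1/\Lambda(yU_1)=\sum_jy^j\Sym^jU_1$. Write the denominators of nonzero degree in $t_3$ or $\xi$ with small parameters $p_i$, and treat the $p_i$ as independent variables. The integral is a rational function $J$. Each of its Taylor coefficients in the $p_i$ has the form
\begin{equation}\label{coeff}
\sum_jy^j\int_{\prod G(U_b)}F\ \Sym^jU_1\ \prod_b\Lambda\big(\cS(U_b)-E_-(U_b)\big)
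\end{equation}
with $F$ a virtual character.

The sum over $j$ is finite. To see this, note that the integral over $G(U_1)$ is the Euler characteristic of the invariant Koszul homology of $[B_1,B_2]=0$ on the space of $(B_1,B_2,I)\in E_+\oplus E_+\oplus U_1$, twisted by $F$ and taken in degree $j$ in $I$. This homology is finitely generated over the invariants of $\mathbb C[B_1,B_2,I]/([B_1,B_2])$. By the first fundamental theorem \cite{Procesi}, these invariants are generated by traces of words $\omega$ in $B_1,B_2$ and by the pairings $(I,\omega I)$. A word in commuting self-adjoint matrices is self-adjoint, so the pairings vanish for a skew form. The degree in $I$ is therefore bounded.

The argument for $\chi U_1=0$ now applies to each term of \eqref{coeff}. It gives zero at $y=1$, because $U_1$ is symplectic and nonzero. Let $D'$ be the product of those binomials in the denominator of $J$ that involve the $p_i$. Then $D'J$ is a polynomial in the $p_i$ whose coefficients are combinations of Taylor coefficients of $J$, so it vanishes at $y=1$. Since the $p_i$ are small, $D'\neq0$, and $J$ vanishes as well. This completes the proof of Theorem \ref{thm:main}. \qed

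\section{$\SU(N)$ gauge group with (anti-)symmetric hypermultiplet}\label{sec:SU}

Now $G=\U(k)$, $V=\sum_Ie^{-\phi_I}$ and $W=\sum_{s=1}^NA_s$. Put $(E,\bar E)=(\Sym^2V,\wedge^2V)$ for an antisymmetric hypermultiplet, and exchange the two for a symmetric one. We write $\sh[\sum\pm e^{-u}]=\prod\sh^{\pm1}u$. With the normalized Haar measure and the prescription of \S\ref{sec:def}, the integral of \cite{CJNS} is
\[
Z_k=(-1)^k\int_Gdg\ e^{\kappa\sum\phi_I}\,
\frac{\sh\big[t_3t_4VV^*+(t_1+t_2)t_3\bar E+yt_3WV\big]}{\sh\big[(t_1+t_2)VV^*+t_3E+t_4E^*+y(WV^*+W^*V)\big]} .
\]
The Chern--Simons level satisfies $\kappa+N/2\in\mathbb Z$, so that only integer powers of $\det g$ occur. On the physical locus we dualize $t_3t_4VV^*-t_4E^*$. The integrand becomes $(-1)^{\dim E}e^{\kappa\sum\phi_I}\sh[\cT-VV^*]$, where
\[
\cT=(1+t_1t_2)(VV^*-t_3E)-(t_1+t_2)(VV^*-t_3\bar E)-y(WV^*+W^*V-t_3WV).
\]
Below, a factor $\sh u=e^{u/2}(1-e^{-u})$ with $e^{-u}=1$ is read as $e^{u/2}$. This amounts to cancelling such factors when their total multiplicity is zero.

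\begin{theorem}\label{thm:SU}
In the unrefined limit,
\begin{equation}\label{SUformula}
Z_k=(-1)^{\dim E}\sum_{\vl,R}2^{-|R|}e^{\kappa\sum\phi_I}\sh[\cT],\qquad
V=Y+M^{-1/2}\sum_{(\ell,\eta)\in R}\langle\eta\rangle[\ell]_q ,
\end{equation}
with $\dim V=k$. For an antisymmetric hypermultiplet, $R$ runs over the finite subsets of $\mathbb Z_{>0}\times\{\pm1\}$. For a symmetric one, $R=\emptyset$.
\end{theorem}

\begin{proof}
Move $t_3$ across the unit circle, using (c). For $V=V'+t_3^{-1/2}U$ we have
\begin{align*}
VV^*-t_3E&=V'V'^*+\bar E(U)+t_3^{-1/2}V'^*U-t_3E(V'),\\
VV^*-t_3\bar E&=V'V'^*+E(U)+t_3^{-1/2}V'^*U-t_3\bar E(V'),\\
E^*-t_3VV^*&=E(V')^*-t_3\big(V'V'^*+\bar E(U)+t_3^{1/2}V'U\big),\\
WV^*+W^*V-t_3WV&=WV'^*+W^*V'+t_3^{-1/2}W^*U-t_3WV' .
\end{align*}
No remaining denominator meets the circle as $|t_3|$ grows, so we reach the physical locus as in \S\ref{sec:B3}. The part of $\cT$ of degree zero in $t_3$ is
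\[
(1-t_1)(1-t_2)V'V'^*-y(WV'^*+W^*V')+\cS(U).
\]
For $V'=Y+V''$, its part linear in $V''$ and $V''^*$ is $-\cA V''^*-t_1t_2\cA^*V''$. The argument of \S\ref{sec:Young} therefore produces each $\vl$ once. Finally we apply \S\ref{sec:B1} to $\GL(V'')\times G(U)$. No element of a nontrivial general linear group has finite centralizer, so $V''=0$. If $U$ is symplectic it vanishes too. If it is orthogonal, it gives the set $R$ and the factor $2^{-|R|}$.
\end{proof}

For a symmetric hypermultiplet this is the formula of \cite{CJNS}. For an antisymmetric one, those authors add four parameters
\[
a_{N+1},\dots,a_{N+4}=-\tfrac m2,\quad -\tfrac m2+\pi\mathrm i,\quad \tfrac{\hbar-m}2,\quad \tfrac{\hbar-m}2+\pi\mathrm i ,
\]
and sum over $(N+4)$-tuples of Young diagrams. Their summand is a multiplicity constant times
\begin{equation}\label{z}
z=(-1)^{kN+\lceil k/2\rceil}\prod_{s=1}^{N+4}\prod_{x\in\lambda^{(s)}}
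\frac{e^{\kappa\phi_x}\sh^2(2\phi_x+m-\hbar)\prod_{t\le N}\sh(\phi_x+a_t+m)}{\prod_{t\le N+4}\sh^2N_{s,t}(x)}
\prod_{x<x'}\frac{\sh(\phi_x+\phi_{x'}+m\pm\hbar)}{\sh^2(\phi_x+\phi_{x'}+m)} ,
\end{equation}
in which vanishing factors are cancelled against each other. They conjectured that the constant is $(-2)^j$.

\begin{theorem}\label{thm:conj}
The summand $z$ vanishes unless $\lambda^{(N+1)},\lambda^{(N+2)}$ have the Frobenius form $(p\,|\,p)$ and $\lambda^{(N+3)},\lambda^{(N+4)}$ have the form $(p+1\,|\,p)$. Moreover $Z_k=\sum(-2)^jz$, where $j$ is the number of diagonal boxes in these four diagrams.
\end{theorem}

\begin{proof}
Apply \eqref{Tlambda} with $N+4$ diagrams, and note that $(-1)^{\dim E}=(-1)^{\lceil k/2\rceil}$. This gives
\begin{equation}\label{zT}
z=(-1)^{\dim E}e^{\kappa\sum\phi_x}\sh[\cT]\prod_x\varrho\big(\phi_x+\tfrac m2\big)\,\varrho\big(\phi_x-\tfrac{\hbar-m}2\big),\qquad
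\varrho(u)=\frac{\sh^2(2u)}{\sh(\pm u)\sh(\pm(u-\pi\mathrm i))} .
\end{equation}
The factor $\varrho(u)$ equals $-1$ unless $u\in\{0,\pi\mathrm i\}$, where the cancellation rule gives $\frac14$. This happens exactly for the diagonal boxes of the four extra diagrams. The product in \eqref{zT} is therefore $(-\frac14)^j$.

The order of vanishing of $z$ is the multiplicity of the trivial weight in $\cT$. It is a sum of contributions of the four extra diagrams. Let one of them have the character $\langle\eta\rangle M^{-1/2}U(q)$ and Frobenius coordinates $(p_1,\dots,p_j\,|\,p'_1,\dots,p'_j)$. Put $\alpha=(q^{1/2}-q^{-1/2})U$. Its contribution is the constant term in $q$ of
\[
\alpha\alpha^*+\tfrac12\alpha^2-\tfrac12(q+2+q^{-1})\,U(q^2).
\]

At $-\frac m2$ and $-\frac m2+\pi\mathrm i$ we have $\alpha=\sum_i(q^{p'_i+1/2}-q^{-p_i-1/2})$. The constant term is $2j-j'-j=j-j'$, where $j'=|\{p_i\}\cap\{p'_i\}|$.

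At the other two parameters $\alpha=\sum_i(q^{p'_i+1}-q^{-p_i})$. Put $j'=|\{p_i\}\cap\{p'_i+1\}|$, and let $\delta=1$ if some $p_i=0$ and $\delta=0$ otherwise. The constant term is $2j+(\frac\delta2-j')-(j-\frac\delta2)=j-j'+\delta$.

Both numbers are non-negative, and they vanish exactly for the stated diagrams. In these diagrams the diagonal hooks have characters $\langle\eta\rangle M^{-1/2}[\ell]_q$, with distinct odd $\ell$ in the first case and distinct even $\ell$ in the second. They correspond bijectively to the sets $R$ in \eqref{SUformula}, with $|R|$ equal to the total number $j$ of diagonal boxes. The constant is thus $2^{-j}(-4)^j=(-2)^j$.
\end{proof}

Several questions remain. Away from the unrefined limit, \eqref{refined} shows that the term of order $(\e_1+\e_2)^j$ needs only integrals with at most $j$ variables, but we have not evaluated them in closed form. We have not treated the spinor hypermultiplets of \cite{CJNS}. It would also be interesting to derive the identities between isomorphic representations directly from the determinant \eqref{Fredholm}.

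\appendix

\section{Notations and definitions}\label{app:notation}

We write $\sh u=e^{u/2}-e^{-u/2}$. A sign $\pm$ in the argument of $\sh$ or $H$ means a product over both choices. With $C(z)=z+z^{-1}$ we have $\sh(u\pm u')=C(e^{-u})-C(e^{-u'})$. The plethystic exponent is $\PE[f(x,\dots)]=\exp\sum_{j\ge1}f(x^j,\dots)/j$.

A character is a formal sum of eigenvalues, which we call weights. Products denote tensor products, $\rho^*$ inverts every weight, and $\psi^2\rho$ squares every weight. For example, $E_\pm=\frac12(V^2\pm\zeta\psi^2V)$. For a virtual character, $\Lambda(\sum n_ww)=\prod(1-w)^{n_w}$.

A box $x=(x_1,x_2)$ of a Young diagram lies in row $x_1$ and column $x_2$. Frobenius coordinates list the arm lengths of the diagonal boxes first and their leg lengths second. With $\lambda'$ the transposed diagram, the Nekrasov factor of $x\in\lambda^{(s)}$ is
\begin{equation}\label{Nst}
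N_{s,t}(x)=a_s-a_t-\hbar\big(\lambda^{(s)}_{x_1}-x_2+\lambda^{(t)\prime}_{x_2}-x_1+1\big).
\end{equation}
We use the standard fact \cite{Nekrasov,NY} that
\begin{equation}\label{Tlambda}
T_\vl=y\sum_s(A_sY^*+A_s^{-1}Y)-(1-t_1)(1-t_2)YY^*
\end{equation}
is a sum of $2N|\vl|$ weights with positive sign. At $y=1$ these weights become $e^{\pm N_{s,t}(x)}$.

\section{Product expressions of the weights}\label{app:product}

We show that \eqref{wchar} equals \eqref{w}. At $y=1$, with $c=C(q)$, the character \eqref{T} is
\[
\cT=(M-1)\Big(\tfrac12(c-2)V^2+WV\Big)-\tfrac\zeta2(c+2)(1+\sigma M)\,\psi^2V .
\]
We insert \eqref{V} and repeatedly use $\Lambda(z(w+w^{-1}))=z\,(C(z)-C(w))$. In particular, $\Lambda((M-1)(w+w^{-1}))=M\,H(u)$ for $w=e^{-u}$. The prefactor $(-\sigma)^vM^{(\sigma\zeta-n/2)v}$ is shared among the summands of $V$ according to their dimensions.

\medskip\noindent$\bullet$ Young diagrams. The term $(M-1)T_\vl$ gives the factors $H(N_{s,t})$. The remaining terms with $W$ give $H(\phi_x+a_t)$ and $H(\phi_x)^\chi$. Together they absorb $M^{-n}$ per box. Two distinct boxes of weights $w,w'$ contribute $(M-1)(c-2)(ww'+(ww')^{-1})$, which gives the last product in \eqref{Zlambda}. Finally, the coefficient of $w^2+w^{-2}$ is the sum of two terms. The first is $-c$ or $2$ for $\zeta=\pm$, and the second is $-2M$ or $cM$ for $\sigma\zeta=\pm$. This gives $M^{-2\sigma\zeta}D(\phi_x)$.

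\medskip\noindent$\bullet$ A rectangle with $W$ and $Y$. The character is $(M-1)V_r\,\mathcal E$, where $\mathcal E=W+(c-2)(Y+Y^*)$. For $z=e^{-u}$ we have $\Lambda(z\mathcal E)=z^{n/2}\cY(u)$. Since $(M-1)[b]_M=M^{(b+1)/2}-M^{-(b-1)/2}$, we obtain $M^{n\ell b/2}F_r(\vl)$.

\medskip\noindent$\bullet$ A single rectangle. Write $V_r=U\otimes S_b$, where $U=\langle\eta\rangle[\ell]_q$ is orthogonal. Put $\cS_s=2E_{-s}-cE_s$, so that the character is $\cS_+(V_r)-M\cS_{-\sigma}(V_r)$. Now $\End S_b$ is the sum of the spins $j=0,\dots,b-1$. The highest vector $e^j$ has parity $\sigma^j$ under the adjoint, and $\ad e$ multiplies parities by $-\sigma$. Hence
\[
\cS_s(V_r)=\sum_{j=0}^{b-1}\sum_{i=-j}^jM^i\,\cS_{s\sigma^i(-1)^{j-i}}(U),
\]
and the character telescopes to
\[
\sum_{j=0}^{b-1}\Big(M^{-j}\cS_{\sigma^j}(U)-M^{j+1}\cS_{-\sigma^{j+1}}(U)\Big).
\]
From $\cS_s(U)=\frac12(2-c)U^2-\frac s2(c+2)\psi^2U$ we find
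\[
\cS_+(U)=-\sum_{i=1}^\ell(q^i+q^{-i}),\qquad \cS_-(U)=\sum_{i=0}^{\ell-1}(q^i+q^{-i}).
\]
Therefore $\Lambda(M^j\cS_s(U))=M^{-s\ell j}\Gamma_s(|j|)$. The powers of $M$ multiply to $M^{-\sigma^b\ell b}=M^{-\sigma\zeta\ell b}$ and cancel the prefactor. Including the sign and the factor $\frac12$, we obtain \eqref{sr}.

\medskip\noindent$\bullet$ Two rectangles. Put $z_\pm=\eta\eta'q^{(\ell\pm\ell')/2}$ and $\mu_\pm=M^{(b\pm b')/2}$. The character $(M-1)(c-2)V_rV_{r'}$ equals
\[
(z_++z_+^{-1}-z_--z_-^{-1})\sum_j\big(M^{1+j/2}-M^{-j/2}\big),\qquad j=|b-b'|,\,|b-b'|+2,\dots,\,b+b'-2 .
\]
A power $\mu$ of $M$ contributes $(C(\mu)-C(z_+))/(C(\mu)-C(z_-))$. This is invariant under $\mu\to\mu^{-1}$, so the product telescopes to
\begin{equation}\label{P}
P_{rr'}=\frac{(C(\mu_+)-C(z_+))(C(\mu_-)-C(z_-))}{(C(\mu_+)-C(z_-))(C(\mu_-)-C(z_+))}
=\frac{(X_r^+-X_{r'}^+)(X_r^--X_{r'}^-)}{(X_r^+-X_{r'}^-)(X_r^--X_{r'}^+)} .
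\end{equation}
By Cauchy's identity, $\prod_{r<r'}P_{rr'}$ is the determinant in \eqref{w}.

\section{Multiplicity coefficients}\label{app:mult}

Theorem \ref{thm:main} holds for every $f$. The unrefined integral is therefore a finite sum of point evaluations, and no derivative of $f$ occurs, although the poles are degenerate. Distinct pairs $(\vl,R)$ give distinct points. Indeed, multiplication by $(q^{1/2}-q^{-1/2})(M^{1/2}-M^{-1/2})$ reduces each $V_r$ to its four corners.

Consider an expansion of the integral over tuples $\pi$ of 4d Young diagrams, with poles $V_\pi$, summands $z_\pi$ and constants $C_\pi$, as in \cite{CJNS}. Different $\pi$ can have the same pole, and the integral sees only their sum. That sum is
\begin{equation}\label{mult}
\sum_{\pi:\,V_\pi=V}C_\pi z_\pi=\begin{cases}w(\vl,R)&\text{if }V=V_{\vl,R},\\ 0&\text{otherwise.}\end{cases}
\end{equation}
This determines all the information carried by the constants.

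For the $\SO(2N)$ $\cN=1^*$ theory we can make \eqref{mult} numerical. The summand of \cite{CJNS} uses the extra parameters $\frac m2$ and $\frac{\hbar-m}2$ and their shifts by $\pi\mathrm i$. Up to sign, it is $2^{|R|}w(\vl,R)$ times
\[
\prod_I\frac{\sh^2(2\phi_I\pm m)\,\sh^2(2\phi_I\pm(m-\hbar))}{\prod_{t>N}\sh^2(\phi_I\pm a_t)} .
\]
As in \eqref{zT}, a factor of this product is $\pm\frac14$ if $e^{\pm\phi_I}=e^{-a_t}$ for some $t>N$, and is $\pm1$ otherwise. A rectangle of even height contains exactly one of the four eigenvalues $e^{-a_t}$. Hence $z_\pi=\pm2^{-|R|}w(\vl,R)$. The constants of a pole, taken with these signs, add up to $2^{|R|}$.

This is consistent with the table in \cite{CJNS}. At $\frac m2$ the poles with one, two and three boxes are, in terms of $(\ell,b)$,
\[
\{(1,2)\};\qquad \{(1,4)\};\qquad \{(1,6)\},\ \ \{(3,2)\},\ \ \{(1,2),(1,4)\}.
\]
They require the totals $2$; $2$; and $2,2,4$. The table has one, one and four entries respectively, all of modulus $2$. At $\frac{\hbar-m}2$ the only pole with at most three boxes is $\{(2,2)\}$. It requires the total $2$, and the table has two entries equal to $-1$.

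\end{document}
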